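\documentclass[abstract=true, DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trf}{trf}

\title{The Becker--Gottlieb transfer is not functorial: An example using the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

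\begin{document}

\maketitle

\begin{abstract}
  Naef and Stoll recently showed that the Becker--Gottlieb transfer fails to respect composition on rational cohomology.
  We give an elementary proof of their theorem.
  It uses a fibration $f \colon Y \to S^2$ with fiber $S^1 \vee S^2$, built from the Hopf map, and a double cover $g \colon X \to Y$.
  The transfers of $f$ and $f \circ g$ can be read off from the cohomology rings of $Y$ and $X$, which we compute from that of $\CP^2$.
  No rational models, Hochschild homology, or algebraic K-theory are needed.
  The same example shows that functoriality fails in every non-zero cohomology theory.

  In the appendix, we apply the method to the original examples of Naef and Stoll.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f \colon Y \to Z$ be a fibration with finitely dominated fibers.
Becker--Gottlieb \cite{BG76} and, for arbitrary bases, Clapp \cite{Cla} associated to it a map of suspension spectra
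\[ f^! \colon \Sph[Z] \longrightarrow \Sph[Y], \]
the \emph{Becker--Gottlieb transfer}.
Given a second such fibration $g \colon X \to Y$, one may ask whether $(f \circ g)^!$ is homotopic to $g^! \circ f^!$.
Dold \cite{Dol} proved this when both maps are fiberwise compact Euclidean neighborhood retracts, and Klein--Malkiewich--Ramzi \cite{KMR} proved that the two maps always agree on $\pi_0$.
Further positive results are collected in \cite[\S 6.3]{CCRY}.

The general question was answered in the negative in October 2026, in two papers.
Lehner--Malkiewich--Naef \cite{LMN} take $Z = S^1$ and a threefold cover $g$.
They use the algebraic K-theory of spaces, the Dennis trace, and a particular unit in the integral group ring of a group of order $48$.
The discrepancy they find is a torsion class.
Naef--Stoll \cite{NS} take $Z = S^{n+1}$ and a circle bundle $g$, and obtain the stronger statement below.
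Their argument uses the comparison with the transfer in topological Hochschild homology due to Lind--Malkiewich \cite{LM}, their rational models for that transfer \cite{NSI, NSII}, and $C_\infty$-algebra models from forthcoming work of Berglund.
The second proof they give depends on these inputs as well.

In this paper, we prove the theorem of Naef--Stoll directly from the definition of the transfer.

\begin{introtheorem}[Naef--Stoll; see Theorem~\ref{thm:main}] \label{intro:main}
  There are maps $g \colon X \to Y$ and $f \colon Y \to Z$ with finitely dominated fibers for which the homomorphisms
  \[ H^*(X; \QQ) \longrightarrow H^*(Z; \QQ) \]
  induced by $(f \circ g)^!$ and by $g^! \circ f^!$ are different.
  Consequently $(f \circ g)^! \not\simeq g^! \circ f^!$.
\end{introtheorem}

We use a new and smaller example
\begin{equation} \label{intro:example}
  X \xrightarrow{\ g\ } Y \xrightarrow{\ f\ } S^2 .
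\end{equation}
Let $\eta \in \pi_3(S^1 \vee S^2)$ be the Hopf map into the second summand, and let $t$ generate the fundamental group.
The complex $Y$ has six cells: it is obtained from the product $S^2 \times (S^1 \vee S^2)$ by adding $t \cdot \eta$ to the attaching map of the $4$-cell.
The map $g$ is its connected double cover.
For this example, Theorem~\ref{intro:main} remains true with rational cohomology replaced by any non-zero cohomology theory (see Corollary~\ref{cor:all}).

\subsection*{The proof}

Suppose that a basis of the cohomology of the fiber of a fibration extends to the total space, as in the Leray--Hirsch theorem.
Then the transfer of a class is the trace of multiplication by that class, taken over the cohomology of the base (see Proposition~\ref{prop:trace}).

Let $u$ generate $H^2(S^2)$.
The fiber of $f$ contains one $2$-sphere, which gives a class $y \in H^2(Y)$.
The fiber of $f \circ g$ contains two, which give classes $x_0, x_1 \in H^2(X)$ with $g^* y = x_0 + x_1$.
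Since $\eta$ has Hopf invariant one and $t$ exchanges the two sheets, we have
\[ y^2 = \pm u y, \qquad \text{but} \qquad x_0^2 = \pm u x_1, \quad x_1^2 = \pm u x_0, \quad x_0 x_1 = 0 . \]
So the relevant blocks of multiplication by $y$ and by $g^* y$ are
\[ \begin{pmatrix} \pm u \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 0 & \pm u \\ \pm u & 0 \end{pmatrix} . \]
Transferring $g^* y$ along $f \circ g$ therefore gives $0$.
Transferring it along $g$ gives $2y$, and transferring this along $f$ gives $\pm 2u$.

The example combines ideas from both earlier ones.
Passing to a finite cover, and twisting a wedge summand $S^2$ by the fundamental group, come from \cite{LMN}.
Clutching over a sphere by a higher homotopy class of a wedge of spheres comes from \cite{NS}.
The choice of twist was suggested by the Hatcher--Wagoner obstruction \cite{HW} in pseudoisotopy theory, which similarly couples $\pi_1$ with $\pi_2$; none of that theory is used.
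We claim no novelty for the trace formula.
It is an instance of the formalism of Dold--Puppe \cite{DP}, which Randal-Williams \cite{RW} applied to the transfer on cohomology, and a rational cochain-level version for simply connected spaces is \cite[Corollary~6.1.2]{NSII}.
We include its short proof.

\subsection*{An elementary treatment of the examples of Naef--Stoll}

Unlike \eqref{intro:example}, the examples of \cite{NS} consist of simply connected spaces.
In the appendix, we show that the same trace formula applies to them.
This recovers the explicit form of the result of Naef--Stoll, now with integer coefficients.
It is not needed for Theorem~\ref{intro:main}.

\begin{introtheorem}[see Theorem~\ref{thm:circle}] \label{intro:circle}
  Let $n \ge 4$ be even, let $f \colon E \to S^{n+1}$ be the fibration with fiber $S^2 \vee S^n$ clutched by the Whitehead product $[\iota_n, [\iota_n, \iota_2]]$, and let $g \colon E_\xi \to E$ be the principal circle bundle whose Euler class $\xi$ generates $H^2(E; \ZZ)$.
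  Then there is a class in $H^{n+1}(E_\xi; \ZZ)$ whose transfer along $g$ is zero and whose transfer along $f \circ g$ generates $H^{n+1}(S^{n+1}; \ZZ)$.
\end{introtheorem}

\subsection*{AI declaration}

The arguments and the text of this paper were produced by a language model.
No step relies on a machine computation.

\subsection*{Notation and conventions}

Spaces have the homotopy type of CW-complexes, and $\Sph[X] = \Sigma^\infty_+ X$.
Fibers are homotopy fibers, and we do not distinguish a map from its replacement by a fibration.
(Co)homology has integer coefficients unless others are specified.
For $f \colon E \to B$, we regard $H^*(E)$ as a left $H^*(B)$-module via $f^*$, and we write $\trf_f \colon H^*(E) \to H^*(B)$ for the map induced by $f^!$.
Thus $g^! \circ f^!$ induces $\trf_f \circ \trf_g$.
The value of a sign written as $\pm$ will never matter.

\section{The transfer of Leray--Hirsch fibrations} \label{sec:trace}

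We first recall the definition of the transfer (see \cite{BG76}, \cite[\S 15.3]{MS}, or \cite[\S 6]{CCRY}).
Let $P$ be a dualizable object of a symmetric monoidal category with unit $\unit$.
The \emph{trace} of a map $\phi \colon P \to N \otimes P$ is the composite
\[ \tr(\phi) \colon \unit \xrightarrow{\ \mathrm{coev}\ } P \otimes P^\vee \xrightarrow{\ \phi \otimes \id\ } N \otimes P \otimes P^\vee \xrightarrow{\ \id \otimes \mathrm{ev}\ } N . \]
If $f \colon E \to B$ has finitely dominated fibers $E_b$, then $P = (b \mapsto \Sph[E_b])$ is a dualizable parametrized spectrum over $B$, with a fiberwise diagonal $\Delta \colon P \to P \otimes P$.
The transfer $f^!$ is the colimit over $B$ of $\tr(\Delta) \colon \unit \to P$.

Tensoring with the Eilenberg--MacLane spectrum of $\ZZ$ is symmetric monoidal and preserves colimits.
To compute $\trf_f$, we may therefore work with functors from $B$ to the derived $\infty$-category of $\ZZ$, and take $P = (b \mapsto C_*(E_b))$.
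As the colimit is left adjoint to the constant functor, homotopy classes of maps into the shifted unit are given by
\[ [P, \unit[k]] = H^k(E) \qquad \text{and} \qquad [\unit, \unit[k]] = H^k(B) . \]
In these terms, the cup product of $x, x' \in H^*(E)$ is $(x \otimes x') \circ \Delta$, and the product of $c \in H^*(B)$ with $x$ is $c \otimes x$.
For $x \in H^k(E)$, the definition of the transfer now reads
\begin{equation} \label{eq:definition}
  \trf_f(x) = x \circ \tr(\Delta) = \tr(\phi_x), \qquad \text{where} \quad \phi_x = (x \otimes \id) \circ \Delta \colon P \longrightarrow \unit[k] \otimes P .
\end{equation}

\begin{proposition} \label{prop:trace}
  Let $f \colon E \to B$ be a map with connected base and finitely dominated fiber $F$.
  Suppose that classes $e_i \in H^{d_i}(E)$, for $1 \le i \le r$, restrict to a $\ZZ$-basis of $H^*(F)$.
  Then they form an $H^*(B)$-basis of $H^*(E)$.
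  If $x \in H^k(E)$ and $x e_i = \sum_j c_{ij} e_j$ with $c_{ij} \in H^*(B)$, then
  \[ \trf_f(x) = \sum_i (-1)^{d_i} c_{ii} . \]
\end{proposition}

\begin{proof}
  Consider the map
  \[ e = (e_1, \dots, e_r) \colon P \longrightarrow \bigoplus_i \unit[d_i] . \]
  At the basepoint of $B$, it is a map of perfect complexes whose dual is a quasi-isomorphism by hypothesis.
  Since $B$ is connected, $e$ is an equivalence.
  Applying $[-, \unit[*]]$ gives the first claim, which is the Leray--Hirsch theorem.

  Next, we have
  \[ (\id \otimes e_i) \circ \phi_x = (x \otimes e_i) \circ \Delta = \sum_j (c_{ij} \otimes \id_{\unit[d_j]}) \circ e_j . \]
  So $e$ identifies $\phi_x$ with the matrix whose entries are $c_{ij} \otimes \id_{\unit[d_j]}$.
  The evaluation and coevaluation of a finite direct sum are the sums of those of the summands.
  Hence $\tr(\phi_x)$ is the sum of the traces of the diagonal entries.
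  These are $c_{ii} \cdot \tr(\id_{\unit[d_i]}) = (-1)^{d_i} c_{ii}$, and the formula follows from \eqref{eq:definition}.
\end{proof}

\section{The counterexample}

For the double cover, the following classical identity from \cite{BG76} suffices.

\begin{lemma}[Becker--Gottlieb] \label{lem:cover}
  If $g \colon X \to Y$ is a double cover, then $\trf_g(g^* y) = 2y$ for all $y \in H^*(Y)$.
\end{lemma}

\begin{proof}
  In \eqref{eq:definition} we have $\phi_{g^* y} = y \otimes \id_P$, whose trace is $y \cdot \tr(\id_P)$.
  The class $\tr(\id_P) \in H^0(Y)$ equals $2$, since $P$ has the value $\ZZ^2$ at each point.
\end{proof}

We build the other map by clutching.
Let $p \ge 1$, let $F$ be a finite complex, and let $\mu \colon S^p \times F \to F$ be a map such that every $\mu_s = \mu(s, -)$ is a homotopy equivalence.
Put
\[ E(\mu) = F \cup_\mu (D^{p+1} \times F) . \]
It is standard that the inclusion of $F$ into the homotopy fiber of the projection $E(\mu) \to D^{p+1}/S^p = S^{p+1}$ is an equivalence; this is a case of Mather's first cube theorem \cite{Mat}.

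Below, we regard $S^q$ as $D^q / \partial D^q$ with $D^q = [0,1]^q$, and add pointed maps out of $S^q$ by concatenation in the first coordinate.
Given a pointed map $w$ out of $S^p \wedge S^q$ and a point $s \in S^p$, we write $w_s = w(s \wedge -)$.

\begin{construction} \label{con:clutching}
  Let $p \ge 1$ and $q \ge 2$, let $K$ be a pointed finite complex, and let $F = K \vee S^q$, with inclusion $\iota \colon S^q \to F$.
  For a pointed map $w \colon S^p \wedge S^q \to F$, define $\mu \colon S^p \times F \to F$ by
  \[ \mu_s|_K = \id_K \qquad \text{and} \qquad \mu_s|_{S^q} = \iota + w_s . \]
  When $s$ is the basepoint, $w_s$ is constant.
  As $S^p$ is connected, every $\mu_s$ is thus homotopic to the identity.
  We call $E(\mu) \to S^{p+1}$ the fibration \emph{clutched by $w$}.
  Its total space is obtained from $(S^{p+1} \times K) \vee S^q$ by attaching the single cell $D^{p+1} \times D^q$.
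\end{construction}

The next lemma identifies the attaching map of this cell.
For sphere bundles, this description goes back to James--Whitehead \cite{JW}.
In the present section we only use the case where $\sigma$ is constant.

\begin{lemma} \label{lem:attaching}
  Let $T$ be simply connected, and let $\sigma \colon D^{p+1}/S^p \to T$, $\iota \colon S^q \to T$, and $w \colon S^p \wedge S^q \to T$ be pointed maps.
  Then the map
  \[ \partial(D^{p+1} \times D^q) \longrightarrow T, \qquad (s, z) \longmapsto
  \begin{cases}
    (\iota + w_s)(z) & \text{if } s \in S^p, \\
    \sigma(s) & \text{if } z \in \partial D^q
  \end{cases} \]
  represents $\pm [\sigma, \iota] \pm w \in \pi_{p+q}(T)$.
\end{lemma}

\begin{proof}
  For constant $w$, this map is by definition the Whitehead product of $\sigma$ and $\iota + \mathrm{const} \simeq \iota$.
  In general, we may assume after a homotopy that $w$ is constant outside a small ball away from the basepoint.
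  The map is then obtained from the previous one by inserting $w$ into a ball on which it was constant.
  This adds $\pm w$ to its homotopy class.
\end{proof}

We now specify the example.
Let $F = S^1 \vee S^2$, let $t$ generate $\pi_1(F)$, and let $\eta \colon S^3 \to S^2$ be the Hopf map.
Define $f \colon Y = E(\mu) \to S^2$ to be the fibration clutched by a representative $w \colon S^1 \wedge S^2 \to F$ of
\[ t \cdot (\iota \circ \eta) \in \pi_3(F) . \]

The connected double cover $\wt F$ of $F$ is a circle with two $2$-spheres $S_0$ and $S_1$ attached at the two lifts $v_0$ and $v_1$ of the basepoint.
Let $\iota_i \colon S^2 \to \wt F$ and $w^i \colon S^1 \wedge S^2 \to \wt F$ be the lifts of $\iota$ and $w$ based at $v_i$.
The loop $t$ lifts to arcs in the circle joining $v_0$ and $v_1$.
Therefore
\begin{equation} \label{eq:swap}
  w^i \simeq \iota_{1-i} \circ \eta \quad \text{after collapsing the circle, that is, as maps to } S_0 \vee S_1 .
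\end{equation}
Let $\wt\mu_s \colon \wt F \to \wt F$ be the identity on the circle and $\iota_i + w^i_s$ on $S_i$.
As before, it is homotopic to the identity.
It covers $\mu_s$ and commutes with the deck transformation.
Hence $X = E(\wt\mu)$ is a double cover $g \colon X \to Y$, and $f \circ g$ has fiber $\wt F$.

\begin{proposition} \label{prop:example}
  Let $u$ generate $H^2(S^2)$.
  There are classes $y \in H^2(Y)$ and $x_0, x_1 \in H^2(X)$, the latter two exchanged by the deck transformation, such that
  \[ g^* y = x_0 + x_1, \qquad \trf_f(y) = \pm u, \qquad \trf_{f \circ g}(x_0) = \trf_{f \circ g}(x_1) = 0 . \]
\end{proposition}

\begin{proof}
  The complex $Y$ consists of $A = S^2 \times S^1$, the $2$-sphere of $F$, and one $4$-cell.
  Likewise, $X$ consists of $\wt A = g^{-1}(A) \cong S^2 \times S^1$, the spheres $S_0$ and $S_1$, and two $4$-cells $C_0$ and $C_1$, where $C_i$ is the top cell of $D^2 \times S_i$.
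  Let $y \in H^2(Y, A)$ be dual to the $2$-sphere of $F$, and let $x_i \in H^2(X, \wt A)$ be dual to $S_i$.
  We use the same names for their images in absolute cohomology.
  The deck transformation exchanges $x_0$ and $x_1$, and $g^* y = x_0 + x_1$.

  Attaching $2$-spheres at points, or attaching $4$-cells, does not change $H^1$.
  So there are classes $a \in H^1(Y)$ and $b \in H^1(X)$ that restrict to generators on the circles of $F$ and $\wt F$.
  Thus Proposition~\ref{prop:trace} applies to $f$ with the basis $1, a, y$, and to $f \circ g$ with the basis $1, b, x_0, x_1$.
  We have $ya = 0$ and $x_i b = 0$, since these products come from $H^3(Y, A) = 0$ and $H^3(X, \wt A) = 0$.

  The class $u x_i$ is dual to the cell $C_i$.
  Indeed, regard $u$ as a class in $H^2(X, \wt F)$.
  The quotient map $(D^2, S^1) \times \wt F \to (X, \wt F)$ is an isomorphism on cohomology.
  Because $\wt\mu_s \simeq \id$, it pulls $u x_i$ back to the cross product of a generator of $H^2(D^2, S^1)$ with $x_i|_{\wt F}$.
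  In the same way, $uy$ is dual to the $4$-cell of $Y$.

  Now collapse $A$ and $\wt A$, and apply Lemma~\ref{lem:attaching} with $\sigma$ constant.
  In $Y/A$, the $4$-cell is attached to $F/S^1 = S^2$ by $\pm\eta$.
  Hence $Y/A \simeq \CP^2$ and
  \[ y^2 = \pm u y . \]
  In $X/\wt A$, by \eqref{eq:swap}, the cell $C_1$ is attached to $S_0$ by $\pm\eta$, and $C_0$ is attached to $S_1$ by $\pm\eta$.
  Hence $X/\wt A \simeq \CP^2 \vee \CP^2$ and
  \[ x_0^2 = \pm u x_1, \qquad x_1^2 = \pm u x_0, \qquad x_0 x_1 = 0 . \]

  Multiplication by $y$ thus sends the basis $(1, a, y)$ to $(y, 0, \pm uy)$, and its only non-zero diagonal entry is $\pm u$.
  Multiplication by $x_0$ sends the basis $(1, b, x_0, x_1)$ to $(x_0, 0, \pm u x_1, 0)$, and all its diagonal entries vanish.
  The same holds for $x_1$ by symmetry.
  Proposition~\ref{prop:trace} now gives the stated transfers.
\end{proof}

Theorem~\ref{intro:main} follows, in this precise form.

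\begin{theorem} \label{thm:main}
  The fibers of the maps $g \colon X \to Y$ and $f \colon Y \to S^2$ above are equivalent to finite complexes, and $(f \circ g)^!$ and $g^! \circ f^!$ induce different homomorphisms $H^2(X; \QQ) \to H^2(S^2; \QQ)$.
\end{theorem}

\begin{proof}
  The fibers are two points and $S^1 \vee S^2$.
  By Proposition~\ref{prop:example} and Lemma~\ref{lem:cover},
  \[ \trf_{f \circ g}(g^* y) = 0 \qquad \text{and} \qquad \trf_f \bigl( \trf_g(g^* y) \bigr) = \trf_f(2y) = \pm 2u . \]
  Homomorphisms induced by maps of spectra commute with change of coefficients, and $2u$ is non-zero in $H^2(S^2; \QQ)$.
\end{proof}

The integral computation gives more.

\begin{corollary} \label{cor:all}
  For every non-zero spectrum $M$, the maps $(f \circ g)^!$ and $g^! \circ f^!$ induce different homomorphisms $M^*(X) \to M^*(S^2)$.
\end{corollary}

\begin{proof}
  The transfer of $g$ is invariant under the deck transformation, so $\trf_g(x_0) = \trf_g(x_1)$.
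  These two classes add up to $2y$ in the torsion-free group $H^2(Y)$, so both equal $y$.
  Hence $\delta = g^! \circ f^! - (f \circ g)^!$ satisfies $\delta^*(x_0) = \pm u$.
  The class $x_0$ is the pullback of a generator along the projection of $X$ to one summand of $X/\wt A \simeq \CP^2 \vee \CP^2$.
  By the Hurewicz theorem, the composite
  \[ \Sigma^\infty S^2 \longrightarrow \Sph[S^2] \xrightarrow{\ \delta\ } \Sph[X] \longrightarrow \Sigma^\infty \CP^2 \]
  is therefore the inclusion of the bottom cell, up to sign.
  Here the first map is the inclusion of the reduced summand.

  If $\delta$ induces zero on $M$-cohomology, then so does this inclusion.
  The cofiber sequence $S^3 \to S^2 \to \CP^2$ then shows that $\eta$ acts injectively on $\pi_*(M)$.
  Since $\eta^4 = 0$ stably, it follows that $M \simeq 0$.
\end{proof}

\appendix

\section{The circle bundle examples of Naef--Stoll}

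In this appendix, we prove Theorem~\ref{intro:circle}.
The point is that Proposition~\ref{prop:trace} applies directly to the composite $f \circ g$, so that only ordinary cup products have to be computed.

\subsection*{Recollections}

Fix an even $n \ge 4$.
Put $B = S^{n+1}$ and $F = S^2 \vee S^n$, with inclusions $\iota_2$ and $\iota_n$ of the two summands.
The fibration $f \colon E \to B$ of \cite{NS} is the case
\[ K = S^2, \qquad p = q = n, \qquad w = \pm [\iota_n, [\iota_n, \iota_2]] \]
of Construction~\ref{con:clutching}.
The sign depends on conventions, and the proof works for either choice.
Thus $E$ is $(B \times S^2) \vee S^n$ with one cell of dimension $2n+1$ attached.
Writing $\sigma$ for the section $B \times * \subset B \times S^2$, Lemma~\ref{lem:attaching} gives the relation
\begin{equation} \label{eq:relation}
  [\sigma, \iota_n] = \pm [[\iota_n, \iota_2], \iota_n] \quad \text{in } \pi_{2n}(E) .
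\end{equation}

Let $g \colon E_\xi \to E$ be the principal circle bundle associated to a generator $\xi$ of $H^2(E) \cong \ZZ$.
Over $B \times S^2$ it is the product of $B$ with the Hopf bundle, so $B \times S^3 \subset E_\xi$.
The fiber $F_\xi = g^{-1}(F)$ of $f \circ g$ is the part of the circle bundle $\eta \times \id \colon S^3 \times S^n \to S^2 \times S^n$ that lies over $S^2 \vee S^n$.
The projection of a circle bundle is an isomorphism on $\pi_k$ for $k \ge 3$.
So $\iota_n$, $[\iota_n, \iota_2]$, and $\sigma$ have unique lifts
\[ \alpha \in \pi_n(F_\xi), \qquad \beta \in \pi_{n+1}(F_\xi), \qquad \wt\sigma \in \pi_{n+1}(E_\xi) . \]
The last one is represented by the section $B \times * \subset B \times S^3$ of $f \circ g$.

\subsection*{The computation}

\begin{lemma} \label{lem:fiber}
  The group $H_*(F_\xi)$ is free on the classes of a point, of $S^3$, of $\alpha$, and of $\beta$.
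\end{lemma}

\begin{proof}
  The bundle $\eta \times \id$ becomes trivial when pulled back to the top cell $D^{n+2}$ of $S^2 \times S^n$.
  By excision,
  \[ H_*(S^3 \times S^n, F_\xi) \cong H_*(D^{n+2} \times S^1, S^{n+1} \times S^1) . \]
  This vanishes below degree $n+2$.
  Hence $H_k(F_\xi) \cong H_k(S^3 \times S^n)$ for $k \le n$, which gives the first three generators.
  In degree $n+2$, the relative group is infinite cyclic and generated by a lift of the top cell.
  That cell is attached along $\pm[\iota_n, \iota_2]$, so the boundary of its lift is $\pm\beta$.
  As $S^3 \times S^n$ has no homology in degrees $n+1$ and $n+2$, the group $H_{n+1}(F_\xi)$ is free on $\beta$.
  There is no further homology, since $F_\xi$ has dimension $n+1$.
\end{proof}

\begin{theorem} \label{thm:circle}
  Let $u \in H^{n+1}(B)$ be the orientation class.
  There is a class $x \in H^{n+1}(E_\xi)$ with $\trf_g(x) = 0$ and $\trf_{f \circ g}(x) = \pm u$.
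  In particular, $(f \circ g)^!$ is non-zero on rational cohomology and differs there from $g^! \circ f^!$.
\end{theorem}

\begin{proof}
  In the Serre spectral sequence of $f \circ g$, the only differential that can be non-zero for degree reasons is $H^n(F_\xi) \to H^{n+1}(B)$.
  It vanishes because there is a section.
  So the basis of $H^*(F_\xi)$ dual to that of Lemma~\ref{lem:fiber} extends to classes $1, v, y, x$ on $E_\xi$, of degrees $0, 3, n, n+1$.
  By Proposition~\ref{prop:trace}, these classes and their products with $u$ form a $\ZZ$-basis of $H^*(E_\xi)$.
  Subtracting a multiple of $u$ from $x$, we arrange that $\wt\sigma^* x = 0$.
  Then $x$ restricts to zero on $B \times S^3$.

  Transfers commute with base change, because pulling back parametrized spectra is symmetric monoidal.
  Hence $\trf_g(x)$ restricts to zero on $B \times S^2$.
  The other cells of $E$ have dimensions $n$ and $2n+1$, so this restriction is injective on $H^{n+1}$.
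  Thus $\trf_g(x) = 0$.

  It remains to compute multiplication by $x$ on the basis $1, v, y, x$.
  We have $x^2 = 0$, since $x$ has odd degree and there is no torsion.
  For degree reasons, $xv = \lambda uv$ and $xy = \kappa uy$ for some integers $\lambda$ and $\kappa$.
  On $B \times S^3$ the class $x$ vanishes and $uv$ is a generator, so $\lambda = 0$.

  To find $\kappa$, we lift \eqref{eq:relation} to $E_\xi$.
  By bilinearity of the Whitehead product, it becomes $[\wt\sigma + \epsilon\beta, \alpha] = 0$ for some $\epsilon \in \{\pm 1\}$.
  So there is a map
  \[ h \colon S^{n+1} \times S^n \longrightarrow E_\xi \]
  that restricts to $\wt\sigma + \epsilon\beta$ and $\alpha$ on the two factors.
  On the first factor, $u$ evaluates to $1$ and $x$ to $\epsilon$.
  On the second, $y$ evaluates to $1$.
  Hence $h^*(uy)$ generates the top cohomology of $S^{n+1} \times S^n$, and $h^*(xy) = \epsilon\, h^*(uy)$.
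  This shows that $\kappa = \epsilon$.

  Multiplication by $x$ therefore sends $(1, v, y, x)$ to $(x, 0, \epsilon u y, 0)$.
  By Proposition~\ref{prop:trace}, we obtain $\trf_{f \circ g}(x) = \epsilon u$.
\end{proof}

\end{document}
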